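\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\CP{{\mathbb C}P}
\def\confsys{{\it confsys}}

\begin{document}

\title{Four-manifold systoles and averaging over a torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M.~Katz proved in 2003, assuming surjectivity of the period map, that
the supremum of the squared conformal 2-systole of the complex
projective plane blown up at $n$ points lies between constant multiples
of $\sqrt n$ and $n$.  His argument rests on the Conway-Thompson
lattices, hence on Siegel's mass formula, and on the classification of
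indefinite unimodular forms.  We give a short elementary proof which
uses none of these.  It consists of completing a square in the
intersection form and choosing a point of a torus at random.  The
resulting lower bound, $(n+1)/50$, is linear, which answers a question
of Katz.
\end{abstract}

\maketitle

\tableofcontents

\section{Conformal systole, period map, and main theorem}

By a theorem of P.~Buser and P.~Sarnak \cite{BS}, the supremum of the
squared conformal 1-systole over all Riemann surfaces of a given genus
grows like the logarithm of the genus.  M.~Katz \cite{Ka} discovered
that in dimension four the growth is polynomial in the second Betti
number, with an exponent between $\frac12$ and $1$.  We give a simpler
proof of his theorem, which also shows that the exponent is $1$.

Let $(X,g)$ be a closed connected oriented Riemannian 4-manifold, and
let $\omega(f)=\int_X f\wedge f$ be the cup product form on $H^2(X,\R)$.
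We represent classes by harmonic forms and set
$|f|_{L^2}^2=\int_X f\wedge *f$.  Writing $\lambda_1$ for the length of
a shortest nonzero vector of a normed lattice, we define the conformal
2-systole by
\[
\confsys_2(g)=\lambda_1\left(H^2(X,\Z)/\text{torsion},\,
|\;|_{L^2}\right).
\]
The \emph{period map} sends $g$ to the subspace $V^+\subset H^2(X,\R)$
of selfdual classes.  When $b^+(X)=1$ this subspace is a line, and the
assumption made in \cite{Ka} is the following.

\begin{hypothesis}
\label{H}
Each line in $H^2(X,\R)$ on which $\omega$ is positive definite occurs
as the selfdual subspace of some metric on $X$.
\end{hypothesis}

\begin{theorem}
\label{T}
Let $n\ge1$, and suppose that $P_n=\CP^2\#n\overline{\CP}^2$ satisfies
Hypothesis~\ref{H}.  Then
\begin{equation}
\label{main}
\frac{n+1}{50}\;\le\;\sup_g\,\confsys_2(g)^2\;\le\;n+1,
\end{equation}
where $g$ ranges over the smooth metrics on $P_n$.  In particular, with
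$C=50$,
\begin{equation}
\label{katz}
C^{-1}\sqrt n<\sup_g\,\confsys_2(g)^2<Cn .
\end{equation}
\end{theorem}

Estimate \eqref{katz} is the main theorem of \cite{Ka}, Theorem~1.2
there.  Whether its lower bound can be made linear is Question~1.4 of
the same paper.  We have not optimized the constant in \eqref{main}.

Later work on the subject has concentrated on the period map.
M.~Hamilton \cite{Ha} deduced from results of D.~Gay and R.~Kirby
\cite{GK} that its image is dense when $b^+=1$.  Combining this with the
lattice argument of \cite{Ka}, he obtained \eqref{katz} unconditionally,
for all odd intersection forms with $b^+=1$.  C.~Scaduto
\cite[Theorem~1.2]{Sc} then proved Hypothesis~\ref{H} for every smooth
closed connected oriented 4-manifold with $b^+=1$.  Thus \eqref{main}
holds unconditionally as well.  Our contribution is to replace the
lattice argument.  Besides the hypothesis and basic Hodge theory, the
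only result we quote in proving Theorem~\ref{T} is Minkowski's convex
body theorem, and it is needed only for the upper bound.

Section~\ref{idea} outlines the method and its sources.
Section~\ref{norms} recalls how the period map determines the norm, and
proves the upper bound.  The lower bound combines an identity, in
Section~\ref{square}, with a counting lemma, in Section~\ref{torus}.
The two are put together in Section~\ref{proof}.  Section~\ref{other}
is a supplement on other 4-manifolds.

\section{Minkowski-Hlawka averaging and idea of proof}
\label{idea}

The proof in \cite{Ka} has three steps.  The Conway-Thompson theorem
\cite[Chapter~II, Theorem~9.5]{MH}, a consequence of Siegel's mass
formula, supplies a definite unimodular lattice with squared minimum of
order $n$.  The classification of indefinite forms embeds it in
$H^2(P_n,\Z)$.  A Lorentz transformation then lengthens the one
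remaining short vector, at the cost of a square root.

We work instead in the standard basis of $H^2(P_n,\Z)$.  The positive
lines form a hyperbolic space, which we view as the upper half-space of
points $(\theta,t)$, where $\theta\in\R^{n-1}$ and $t>0$.  We fix a
small height $t$ and draw $\theta$ at random from the unit cube.  There
are two ways in which an integer class can be short, and a union bound
excludes both.

Such averaging goes back to the Minkowski-Hlawka theorem.  The closest
model for ours is the construction of dense symplectic lattices in
\cite{BS}, where the imaginary part of a period matrix is fixed and its
real part is averaged over a torus; see also \cite{Bau}.  The change of
variables in Section~\ref{square} is a classical Eichler-Siegel
transformation, followed by a Lorentz transformation like the one in
\cite{Ka}.  Katz himself suggested that an averaging argument, based on
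Siegel's formula, might give a linear bound.  For even forms of split
signature, linear bounds obtained by averaging over the whole moduli
space can be found in \cite{ACHT,Me}.  In Lorentzian signature,
C.~Bavard \cite{Bav} determined the optimal lattices in low dimensions.

\section{Norms in cohomology and Minkowski's bound}
\label{norms}

The eigenspaces $V^+$ and $V^-$ of the Hodge star are
$\omega$-orthogonal complements of each other.  For $f=f^++f^-$ with
$f^\pm\in V^\pm$, we have the standard formula
\begin{equation}
\label{sr}
|f|_{L^2}^2=\int_X(f^++f^-)\wedge(f^+-f^-)=\omega(f^+)-\omega(f^-).
\end{equation}
Thus the norm is determined by $V^+$.  Following \cite{Ka}, we say that
it is obtained from $\omega$ by \emph{sign reversal}.

\begin{lemma}
\label{upper}
If $d=b_2(X)\ge1$, then every metric $g$ on $X$ satisfies
$\confsys_2(g)^2\le d$.
\end{lemma}

\begin{proof}
Identify $H^2(X,\R)$ with $\R^d$ using an $L^2$-orthonormal basis of
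eigenvectors of $*$.  The matrix of $\omega$ in this basis is diagonal
with entries $\pm1$.  In a basis of the integer lattice it also has
determinant $\pm1$, by Poincar\'e duality.  Hence the lattice has
covolume $1$.  By Minkowski's theorem, a compact convex symmetric set of
volume $2^d$ contains a nonzero point of any such lattice.  Apply this
to the cube $[-1,1]^d$.
\end{proof}

\section{Completing the square}
\label{square}

Put $m=n-1$.  In the standard basis, the integer classes of $P_n$ are
the points $(x,y,z)\in\Z^m\times\Z\times\Z$, and
\[
\omega=z^2-y^2-|x|^2=ab-|x|^2,\qquad\text{where } a=z-y,\quad b=z+y.
\]
Here $|x|$ is the Euclidean norm.  A nonzero integer class gives a
nonzero integer triple $(x,a,b)$.

\begin{lemma}
\label{norm}
Assume Hypothesis~\ref{H} for $P_n$.  Let $\theta\in\R^m$ and $t>0$, and
set $c=b-2\,x\cdot\theta+a|\theta|^2$.  Then there is a metric on $P_n$
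for which the class $f=(x,y,z)$ has squared norm
\begin{equation}
\label{three}
|f|_{L^2}^2=|x-a\theta|^2+\frac{t^2a^2}{2}+\frac{c^2}{2t^2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $u=\frac12(ta+c/t)$, $w=\frac12(ta-c/t)$, and $\xi=x-a\theta$.
Expanding $|\xi|^2$, we find
\[
\omega=ab-|x|^2=ac-|\xi|^2=u^2-w^2-|\xi|^2.
\]
Since $\omega$ is nondegenerate, the $n+1$ linear forms $(u,w,\xi)$ are
coordinates on $H^2(P_n,\R)$.  The $u$-axis is a positive line, so it is
the selfdual line of some metric.  For this metric $V^-=\{u=0\}$, and
\eqref{sr} gives $|f|_{L^2}^2=u^2+w^2+|\xi|^2$.  This is \eqref{three}.
\end{proof}

\section{Averaging over the torus}
\label{torus}

\begin{lemma}
\label{count}
Let $0<R\le m/44$.  There exist $\theta\in\R^m$ and $\delta>0$ such that
the following hold for all $x\in\Z^m$ and $a,b\in\Z$:
\begin{enumerate}
\item[(A)]
if $0<|a|<2R/\delta$, then $|x-a\theta|^2\ge R$;
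\item[(B)]
if $|x|^2<R$ and $(x,b)\ne(0,0)$, then $|b-2\,x\cdot\theta|\ge\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D=\{x\in\R^m:|x|^2<R\}$.  Let $W$ be the volume of this ball, and
$N\ge1$ the number of its integer points.  The indicator function of $D$
is at most $e^{4\pi(R-|x|^2)}$.  Integrating over $\R^m$ and summing
over $\Z^m$, we get
\[
W\le e^{4\pi R}\,2^{-m},\qquad
N\le e^{4\pi R}\Big(\sum_{k\in\Z}e^{-4\pi k^2}\Big)^m
\le e^{4\pi R}\,(1.01)^m .
\]
Since $8R\le e^{3R}$, $8\pi+3<29$, and $0.505<e^{-2/3}$, it follows that
\begin{equation}
\label{NW}
8RNW\le e^{29R-2m/3}\le1.
\end{equation}

Set $\delta=1/(2N)$, and choose $\theta$ uniformly at random in
$[0,1]^m$.

For an integer $a\ne0$, the point $a\theta$ is uniformly distributed in
the torus $\R^m/\Z^m$.  It therefore lands in the image of $D$ with
probability at most $W$.  In (A) it suffices to consider positive $a$,
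and there are fewer than $2R/\delta=4RN$ of these.  By \eqref{NW},
condition (A) fails with probability at most $4RNW\le\frac12$.

For $x=0$, condition (B) holds because $\delta\le1$.  For an integer
vector $x\ne0$, the number $2\,x\cdot\theta$ is uniformly distributed in
$\R/\Z$.  It therefore lies within $\delta$ of an integer with
probability $2\delta$.  This event is the same for $x$ and $-x$, and $D$
contains $(N-1)/2$ such pairs.  So (B) fails with probability at most
$(N-1)\delta<\frac12$.

The two probabilities add up to less than $1$, so some $\theta$
satisfies both conditions.
\end{proof}

\section{Proof of main theorem}
\label{proof}

The upper bound in \eqref{main} is Lemma~\ref{upper}.  For the lower
bound, put $R=(n+1)/50$.  If $n<50$, apply Lemma~\ref{norm} with
$\theta=0$ and $t=1$.  A nonzero integer class then has squared norm
$|x|^2+y^2+z^2\ge1\ge R$.

If $n\ge50$, then $R\le(n-1)/44$.  Take $\theta$ and $\delta$ from
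Lemma~\ref{count}, and apply Lemma~\ref{norm} with $t=\delta/\sqrt{2R}$.
We obtain a metric $g$ for which
\begin{equation}
\label{final}
|f|_{L^2}^2=|x-a\theta|^2+R\left(\frac{\delta a}{2R}\right)^2
+R\left(\frac{c}{\delta}\right)^2 .
\end{equation}
For every nonzero integer class $f$, one of these three terms is at
least $R$:
\begin{enumerate}
\item
If $|a|\ge2R/\delta$, it is the second term.
\item
If $0<|a|<2R/\delta$, it is the first term, by (A).
\item
If $a=0$ and $|x|^2\ge R$, it is again the first term.
\item
If $a=0$ and $|x|^2<R$, then $(x,b)\ne(0,0)$ and $c=b-2\,x\cdot\theta$,
so it is the third term, by (B).
\end{enumerate}
Hence $\confsys_2(g)^2\ge R$, proving \eqref{main}.  Estimate
\eqref{katz} follows, since $\sqrt n<n+1<50n$. \qed

\section{Other indefinite intersection forms}
\label{other}

This section is not needed for Theorem~\ref{T}.  It extends the estimate
to all indefinite forms, by means of two further results.  First, for
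every smooth closed connected oriented 4-manifold, the image of the
period map is dense in the space of maximal positive subspaces
\cite[Theorem~1.1]{Sc}.  Second, an indefinite unimodular form is
determined by its rank, signature, and parity, and its signature is
divisible by $8$ if the form is even \cite[Chapter~II, \S\S4--5]{MH}.

\begin{proposition}
Let $X$ be a smooth closed connected oriented 4-manifold with indefinite
intersection form, and let $d=b_2(X)$.  Then
\[
\frac{d}{200}\le\sup_g\,\confsys_2(g)^2\le d .
\]
If the form is odd, $200$ can be replaced by $50$.
\end{proposition}

\begin{proof}
The upper bound is Lemma~\ref{upper}.  Every maximal positive subspace
$V$ defines a norm by \eqref{sr}, and $\lambda_1$ depends continuously
on $V$.  By density, it suffices to find one $V$ satisfying the lower
bound.

In the odd case, a suitable integer basis gives
$\omega=z^2-y^2-x\cdot Jx$, where $x\in\R^{d-2}$ and $J$ is diagonal
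with entries $\pm1$.  Put
$c=b-2\,Jx\cdot\theta+a\,\theta\cdot J\theta$, and define $u,w,\xi$ as
in the proof of Lemma~\ref{norm}.  Then
$\omega=u^2-w^2-\xi\cdot J\xi$.  The span $V$ of the positive coordinate
axes again yields the norm \eqref{three}.  Since $Jx$ is an integer
vector of the same length as $x$, the argument of Section~\ref{proof}
applies with $n=d-1$, using (B) for the pair $(Jx,b)$.  Thus
$\lambda_1^2\ge d/50$.

In the even case, equip $\R^d$ with the diagonal form with entries
$\pm1$ and the same signature as $\omega$.  The integer vectors with
even coordinate sum, together with $(\frac12,\dots,\frac12)$, generate
an even unimodular lattice, which is therefore isomorphic to that of
$X$.  It is contained in $\frac12\Z^d$, so the subspace found for $\Z^d$
gives $\lambda_1^2\ge d/200$.
\end{proof}

\end{document}
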